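\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\f{\varphi}
\def\o{\omega}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\BP{{\mathbb P}}
\def\BQ{{\mathbb Q}}
\def\BI{{\mathbb I}}
\def\BL{{\mathbb L}}
\def\BM{{\mathbb M}}
\def\K{{\mathcal K}}
\def\c{{\mathfrak{c}}}
\def\la{\langle}
\def\ra{\rangle}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Th{\mathop{\rm Th}\nolimits}
\def\bcd{\dot{\bigcup}}
\def\du{\mathbin{\dot{\cup}}}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf \uppercase{A short proof of sharp Vaught's conjecture\\ for unions of products of chains and trees}}
\end{center}
\begin{center}
Claude\\
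Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Kurili\'c proved that a partial order built from linear orders by finite products and finite disjoint unions
has a theory with at most one or with continuum many countable models.
We give a short proof: each factor is definable with two parameters, and a countable structure has only countably many definable subsets.
The argument applies to all connected trees satisfying this dichotomy, so it also gives his theorems on rooted trees.
His theorem on infinite disjoint unions of linear orders follows by compactness.
Beyond textbook model theory we use only Rubin's theorem on linear orders.
\end{abstract}

\section{Introduction}\label{S1}
Vaught's conjecture \cite{Vau} asserts that a complete first-order theory in a countable language has,
up to isomorphism, either countably many or continuum many countable models.
Steel \cite{Stee} proved it for trees.
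For linear orders Rubin \cite{Rub} obtained a sharper dichotomy, denoted by VC$^\sharp$: there is at most one countable model, or there are continuum many.

Kurili\'c \cite{Ksharp} established VC$^\sharp$ for the closure of the class of linear orders under finite products and finite disjoint unions (Theorem 6.3 there).
He did the same for the closures of two classes of rooted trees (Theorems 4.8 and 5.4), and for infinite disjoint unions of linear orders (Theorem 7.3).
The first three results rest on factorization and cancellation theorems, and the fourth on Rosenstein's classification of $\o$-categorical linear orders and its rank function.
In \cite{Kprod1} he treated unions of products of arbitrary rooted trees, by proving unique factorization and describing all models of their theories.
Further work on such products is in \cite{Kprod2} and \cite{Kchain}.

Here we reprove the four theorems of \cite{Ksharp} without comparing two factorizations.
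Let a factor run through the countable models of its theory.
If it always remains definable with parameters in the whole structure,
then each isomorphism type of the whole accounts for only countably many isomorphism types of the factor.
So continuum many models of the factor yield continuum many models of the whole.
One formula provides this definability for every connected tree, with or without a root, and whatever the other factors are.

The ingredients have precedents.
The counting principle is folklore, and a version for connected components occurs in \cite{Ksharp}.
In products of rooted trees Kurili\'c recognizes the points on the axes by their linearly ordered sets of predecessors \cite{Ksharp},
and separates the axes by means of common upper bounds \cite{Kprod1,Kprod2}.
Our formula is a variant of these ideas which needs no root.
The simplification comes from combining it with the counting principle.

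Section \ref{S2} contains the standard preliminaries, and Section \ref{S3} the proof of the main theorem, which also covers initially finite trees.
Section \ref{S4} deals with trees admitting a finite monomorphic decomposition, and Section \ref{S5} with disjoint unions of linear orders.

Posets are structures $\X=\la X,\leq\ra$, non-empty unless stated otherwise, and ``countable'' includes ``finite''.
$I(\X)$ is the number of isomorphism types of countably infinite models of $\Th(\X)$; thus $I(\X)\leq\c$, and $I(\X)=0$ for finite $\X$.
We call $\X$ {\it $\o$-categorical} iff $I(\X)\leq 1$, and we say that $\X$ {\it satisfies VC$^\sharp$} iff $I(\X)\in\{0,1,\c\}$.

\section{Products, sums and definable suborders}\label{S2}
Products are ordered coordinatewise.
The {\it lexicographical sum} of disjoint posets $\X_i$ over a poset $\BI$ is their union,
in which each $\X_i$ keeps its order and, for $i\neq j$, a point of $X_i$ is below a point of $X_j$ iff $i<_\BI j$.
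The {\it disjoint union} is the sum over an antichain.
The following fact is classical (see \cite{FV,Hodg}).

\begin{fac}\label{Fpres}
(a) Replacing the factors of a finite product, or the summands of a lexicographical sum, by elementarily equivalent posets does not change its theory.

(b) Finite products and finite lexicographical sums of $\o$-categorical posets are $\o$-categorical.
\end{fac}
\dok
(a) In the Ehrenfeucht--Fra\"{\i}ss\'e game of a given finite length, follow the winning strategies in each coordinate, respectively in each summand.

(b) By (a) we may take the given posets $\X_i$ countable.
By the Ryll-Nardzewski theorem, a countable poset is $\o$-categorical iff its automorphism group has finitely many orbits on $k$-tuples, for every $k$.
The group $\prod_i\Aut(\X_i)$ acts by automorphisms on the product and on the sum.
In the product, the orbit of a $k$-tuple is determined by the orbits of its projections.
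In the sum, it is determined by the distribution of its entries among the summands and the orbits of the resulting subtuples.
In both cases there are finitely many possibilities.
\kdok

\begin{fac}[Rubin \cite{Rub}]\label{Frub}
$I(\BL)\in\{0,1,\c\}$ for every linear order $\BL$.
\end{fac}

We say that $\Y$ is {\it definable in} $\X$ iff $\Y$ is isomorphic to a suborder of $\X$ whose domain is first-order definable in $\X$ with parameters.

\begin{lem}\label{Lcount}
If $I(\Y)=\c$ and every countable $\Y'\equiv\Y$ is definable in some countable $\X'\equiv\X$, then $I(\X)=\c$.
\end{lem}
\dok
A countable poset $\X'$ has countably many formulas with parameters.
So only countably many isomorphism types are definable in it, and these depend only on the isomorphism type of $\X'$.
Hence $\c\leq I(\X)\cdot\o$, which gives $I(\X)=\c$.
\kdok

\section{Closure under finite products and unions}\label{S3}
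For a class $\K$ of posets, $\la\K\ra$ denotes its closure under isomorphism, finite products and finite disjoint unions.
Since products distribute over disjoint unions, the members of $\la\K\ra$ are, up to isomorphism, the posets
\begin{equation}\label{Enf}\textstyle
\X=\bcd_{i<n}\prod_{j<m_i}\X^i_j
\end{equation}
with all factors $\X^i_j$ in $\K$.

A poset is a {\it tree} iff any two of its elements having a common upper bound are comparable.
A tree is {\it connected} iff any two of its elements have a common lower bound.
Both properties are first-order.
Linear orders and {\it rooted} trees (trees with a least element) are connected trees.

\begin{lem}\label{Ldef}
Let $\Y$ be a connected tree with more than one element, $\BP$ a poset, and $\BQ$ a possibly empty poset.
Then $\Y$ is definable in $(\Y\times\BP)\du\BQ$.
\end{lem}
\dok
Fix $p\in P$ and $a<b$ in $\Y$; such a pair exists by connectedness.
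We show that $z\in Y\times\{p\}$ iff the following first-order condition, with parameters $(a,p)$ and $(b,p)$, holds:
\begin{itemize}
\item[$(\ast)$] there is $u$ with $u\leq z$ and $u\leq(a,p)$ such that any two elements of $[u,z]\cup[u,(b,p)]$ having a common upper bound are comparable.
\end{itemize}

If $z=(t,p)$, choose $s\leq t,a$ and put $u=(s,p)$. Both intervals lie in $Y\times\{p\}$.
If two of their elements have a common upper bound, then so do their first coordinates. These are comparable, because $\Y$ is a tree. So $(\ast)$ holds.

Conversely, let $u$ witness $(\ast)$. Then $u$ and $z$ lie in $Y\times P$, say $u=(s,q)$ and $z=(t,r)$, and we have $s<b$ and $q\leq p,r$.
The points $(b,q)$ and $(s,p)$ belong to $[u,(b,p)]$, and $(s,r)$ belongs to $[u,z]$.
Let $e\in\{p,r\}$. The points $(s,e)$ and $(b,q)$ are both below $(b,e)$, so they are comparable.
As $s<b$, this forces $e\leq q$, that is, $e=q$. Thus $r=q=p$ and $z\in Y\times\{p\}$.
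\kdok

\begin{prop}\label{Ptransfer}
Let $\Y$ be a connected tree with $I(\Y)=\c$, $\BP$ a poset, and $\BQ$ a possibly empty poset.
Then $I((\Y\times\BP)\du\BQ)=\c$.
\end{prop}
\dok
By the L\"owenheim--Skolem theorem and Fact \ref{Fpres}(a) we may assume that $\BP$ and $\BQ$ are countable.
Every countable $\Y'\equiv\Y$ is an infinite connected tree, so by Lemma \ref{Ldef} it is definable in $(\Y'\times\BP)\du\BQ$.
This poset is countable and, by Fact \ref{Fpres}(a), elementarily equivalent to $(\Y\times\BP)\du\BQ$. Apply Lemma \ref{Lcount}.
\kdok

\begin{te}\label{Tgen}
If $\K$ is a class of connected trees satisfying VC$^\sharp$, then every $\X\in\la\K\ra$ satisfies VC$^\sharp$.
For $\X$ of the form (\ref{Enf}) with factors in $\K$,
\begin{equation}\label{Emain}
\begin{array}{ll}
I(\X)\leq 1, & \mbox{if } I(\X^i_j)\leq 1 \mbox{ for all } i,j;\\[1mm]
I(\X)=\c,    & \mbox{if } I(\X^i_j)=\c \mbox{ for some } i,j.
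\end{array}
\end{equation}
\end{te}
\dok
The first line is Fact \ref{Fpres}(b).
If $I(\X^i_j)=\c$, write $\X\cong(\X^i_j\times\BP)\du\BQ$, where $\BP$ is the product of the other factors of the $i$-th summand
(a single point if there are none) and $\BQ$ is the union of the other summands.
Proposition \ref{Ptransfer} gives $I(\X)=\c$.
\kdok

By Fact \ref{Frub} the class of linear orders meets the hypothesis of Theorem \ref{Tgen}.
So does any class of rooted trees satisfying VC$^\sharp$.
This includes the {\it initially finite} ones, in which removing the root leaves finitely many components.
We have thus proved Theorems 6.3 and 4.8 of \cite{Ksharp}:

\begin{te}\label{Tmain}
Let $\K$ be the class of all linear orders, or the class of all initially finite trees satisfying VC$^\sharp$.
Then every $\X\in\la\K\ra$ satisfies VC$^\sharp$ and (\ref{Emain}).
\end{te}

\section{VC$^\sharp$ in the closure of the class of rooted FMD trees}\label{S4}
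Following Pouzet and Thi\'ery \cite{PT}, a poset admits a {\it finite monomorphic decomposition} (is {\it FMD})
iff it has a partition into finitely many {\it blocks} such that any two finite suborders which meet each block in equally many points are isomorphic.
To apply Theorem \ref{Tgen} we need only know that FMD trees satisfy VC$^\sharp$.
This is a special case of the main result of \cite{KFMD}. We derive it directly from Rubin's theorem.

\begin{prop}\label{Pfmd}
Every FMD tree $\Y$ satisfies VC$^\sharp$.
\end{prop}
\dok
Suborders of FMD trees are FMD trees, so we may assume that $\Y$ is countable.
Call $S\subset Y$ {\it autonomous} iff each point outside $S$ is below all, above all, or comparable with none of the points of $S$.
A partition into autonomous sets presents $\Y$ as their lexicographical sum.

Let $N(y)$ be the set of points comparable with $y$, and let $x\approx y$ mean $N(x)=N(y)$.
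Each $\approx$-class $C$ is a chain, and each point is comparable with all or with none of its elements.
In a tree $x\leq z\leq y$ implies $N(y)\subset N(z)\subset N(x)$, so $C$ is convex. Hence $C$ is autonomous.

The FMD condition for two-element suborders shows that each block is a chain or an antichain,
and that a point outside a block is comparable with all or with none of its elements.
So a block which is a chain lies in one $\approx$-class.
Any other block $A$ is an antichain with at least two points.
A point $z\notin A$ comparable with all of $A$ lies below all of $A$, since $\Y$ is a tree. Hence $A$ is autonomous.
Moreover no $z\notin A$ is equivalent to an $x\in A$, because $N(z)\cap A$ is $\emptyset$ or $A$, while $N(x)\cap A=\{x\}$.
Therefore $\Y$ is a finite lexicographical sum of antichains and $\approx$-classes.

Antichains are $\o$-categorical. If these $\approx$-classes are $\o$-categorical too, then so is $\Y$, by Fact \ref{Fpres}(b).
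Otherwise one of them, $\C$, has $I(\C)=\c$, by Fact \ref{Frub}.
Replacing the summand $\C$ by any countable $\C'\equiv\C$ gives a countable $\Y'\equiv\Y$.
The points of $C'$ are equivalent in $\Y'$, and $C'$ is a whole $\approx$-class.
Indeed, a point $z\notin C$ is either incomparable with the points of $C$, or differs from them in its comparability with some point outside $C$,
and both properties survive the replacement.
So $\C'$ is definable in $\Y'$ with one parameter, and Lemma \ref{Lcount} gives $I(\Y)=\c$.
\kdok

Theorem \ref{Tgen} now yields Theorem 5.4 of \cite{Ksharp}, and the root can be dispensed with.

\begin{te}\label{Tfmd}
Let $\K$ be the class of rooted FMD trees or, more generally, of connected FMD trees.
Then every $\X\in\la\K\ra$ satisfies VC$^\sharp$ and (\ref{Emain}).
\end{te}

\section{VC$^\sharp$ for disjoint unions of linear orders}\label{S5}
We use the following result of L\"auchli and Rosenstein \cite{Rosen}.
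We include a proof, by a standard back-and-forth argument, to show that no classification is involved.

\begin{fac}\label{Ffa}
The theory of an $\o$-categorical linear order $\BL$ is axiomatized by one sentence.
\end{fac}
\dok
Take $\BL$ countable. By an {\it interval} we mean a possibly empty open interval whose ends are points or $\pm\infty$.
Let $\equiv_n$ denote agreement on sentences of quantifier rank at most $n$. It has finitely many classes, each defined by a sentence.
By the Ryll-Nardzewski theorem the intervals of $\BL$ have finitely many isomorphism types.
So there is $n\geq 1$ such that $\equiv_n$ implies $\equiv_{n+1}$ for intervals of $\BL$.
Let $\f\in\Th(\BL)$ say: ``this is a linear order $\equiv_{n+1}$-equivalent to $\BL$, and each of its intervals is $\equiv_{n+1}$-equivalent to an interval of $\BL$''.

Let $\BM\models\f$ be countable, and let $J\equiv_n J'$ be intervals of $\BL$ and $\BM$ respectively.
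Since $J'$ is $\equiv_{n+1}$-equivalent to some interval of $\BL$, the choice of $n$ gives $J\equiv_{n+1}J'$.
Hence any point of one of them can be matched with a point of the other so that the two left parts, and the two right parts, are $\equiv_n$-equivalent.
Thus the finite partial isomorphisms from $\BL$ to $\BM$ whose corresponding complementary intervals are $\equiv_n$-equivalent
form a back-and-forth system containing the empty map.
So $\BM\cong\BL$, and $\f$ axiomatizes $\Th(\BL)$ by the L\"owenheim--Skolem theorem.
\kdok

The last theorem is Theorem 7.3 of \cite{Ksharp}.
For countable $\X$, ``finitely many theories'' in it is the same as ``finitely many order types''.

\begin{te}\label{Tunion}
Let an infinite poset $\X$ be a disjoint union of linear orders.
If its components are all $\o$-categorical and have finitely many theories, then $I(\X)=1$; otherwise $I(\X)=\c$.
In the first case $\Th(\X)$ is finitely axiomatizable iff $\X$ has finitely many components.
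\end{te}
\dok
A poset is a disjoint union of linear orders iff comparability is transitive, and then its components are the comparability classes.
So for each sentence $\f$ there is a formula $\f^*(v)$ saying that the component of $v$ satisfies $\f$.
Using Fact \ref{Ffa}, let $\Phi$ consist of one axiom for each complete theory of an $\o$-categorical linear order.
The first case of the theorem occurs iff
\begin{equation}\label{Ecov}\textstyle
\X\models\forall v\,\bigvee_{\f\in\Phi_0}\f^*(v)
\end{equation}
for some finite $\Phi_0\subset\Phi$.

If there is no such $\Phi_0$, then by compactness the set $\{\neg\f^*(v):\f\in\Phi\}$ is realized by a point of some $\Z\equiv\X$.
The component $\C$ of this point is a linear order which is not $\o$-categorical, so $I(\C)=\c$ by Fact \ref{Frub}.
Proposition \ref{Ptransfer}, with a one-point $\BP$, gives $I(\X)=I(\Z)=\c$.

Suppose that (\ref{Ecov}) holds, and let $k_\f$ be the number of components of $\X$ satisfying $\f\in\Phi_0$.
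Let $\Delta\subset\Th(\X)$ consist of the axioms for disjoint unions of linear orders, the sentence in (\ref{Ecov}), and, for each $\f\in\Phi_0$:
\begin{itemize}\itemsep=0mm
\item ``exactly $k_\f$ components satisfy $\f$'', if $k_\f$ is finite;
\item ``at least $k$ components satisfy $\f$'', for all $k\in\o$, if $k_\f$ is infinite.
\end{itemize}
In a countable model, $\Delta$ determines the order types of the components and the multiplicity of each.
So $\Delta$ has a unique countable model up to isomorphism. Hence it axiomatizes $\Th(\X)$, and $I(\X)=1$.

If $\X$ has finitely many components, then $\Delta$ is finite.
Otherwise each finite part of $\Delta$ holds in a union of finitely many components of $\X$, which is not a model of $\Th(\X)$.
By compactness $\Th(\X)$ is then not finitely axiomatizable.
\kdok

\end{document}
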